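\documentclass[prd,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\GP}{G^{\Psi}_{\rm eff}}
\newcommand{\GF}{G^{\Phi}_{\rm eff}}
\newcommand{\MP}{M_{\rm P}}

\begin{document}

\title{Necessary and sufficient consistency conditions between gravitational wave and large scale structure observations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine which gravitational wave (GW) and large scale structure (LSS) observations can be produced by a stable scalar-tensor theory with second order field equations, in the small scale quasi-static limit. For Horndeski theories we eliminate the braiding and the sound speed, obtaining a consistency relation (CR) among observables alone, valid for any expansion history. We then derive an integral inequality which holds for any number of scalar fields, and prove that it is complete. Whenever it is strictly satisfied, a stable two-field theory reproduces the observations exactly, whatever the slip, and stable Horndeski theories reproduce the growth of structure to any accuracy. The inequality is saturated by $\Lambda$CDM, and has an equivalent binned form which requires no differentiation of the data.

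As applications we obtain an upper bound on the ratio of the GW and electromagnetic wave (EMW) luminosity distances from LSS alone, which strengthens the known pointwise bound and assumes nothing about the braiding, and the optimal lower bound on the enhancement of gravity needed for a phantom expansion history with standard GW propagation.
\end{abstract}

\maketitle

\section{Introduction}

In scalar-tensor gravity the same functions control the propagation of GWs and the clustering of matter \cite{Saltas}, so the two kinds of observations can be tested against each other. Romano \cite{Romano} derived CRs of this type for Horndeski theories \cite{Horndeski} whose braiding $\alpha_B$ has a prescribed form, such as zero, a constant or a power law, extending the relation known for no-slip gravity \cite{Linder}. The general condition of \cite{Romano} still contains the function $\alpha_B$, which has to be supplied by a separate fit.

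Without a model for the braiding, the standard test is the pointwise bound expressing that a stable scalar mediates an attractive force \cite{PS,Amendola}. Recent reconstructions of the gravitational couplings are also interpreted through a conjectured sign rule, or within subclasses of theories \cite{PS,GS}, and recent comparisons with standard sirens use specific models \cite{LW}. Horndeski actions have been reconstructed from parametrized couplings \cite{KLT2}, and it was noted in \cite{Matos} that the slip and the GW distance together can separate the braiding from the running of the Planck mass. At a single time stability places no restriction on the couplings beyond the exclusion of anti-gravity \cite{LDKT}. This leaves open which \emph{histories} of the observables are possible.

In this paper we answer this question. We first eliminate $\alpha_B$ from the known Horndeski predictions, which gives one CR for all forms of the braiding. Our main result is the inequality in Eq.(\ref{main}), valid for any number of scalar fields, together with its converse. We apply these results to the GW-EMW distance ratio and to phantom dark energy.

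The derivation builds on two earlier ideas. The expression for the sound speed was treated as a Riccati equation for the braiding in \cite{KLT2,LDKT}. It was integrated in time to prove no-go theorems for non-singular cosmologies in \cite{nogo}, and these were extended to several fields, by considering perturbations along the background trajectory, in \cite{nogomulti}. Here we combine stability with the measured strength of the scalar force, on a finite redshift range.

\section{Effective theory}
\label{sec:eft}

We consider local, generally covariant actions in four dimensions for a metric and any finite number of scalar fields $\phi^I$, with second order field equations. Matter is minimally coupled dust, with density $\rho_m=\rho_{m0}/a^3$. The metric is
\be
ds^2=-(1+2\Psi)dt^2+a^2(1-2\Phi)d{\bf x}^2\,,
\ee
dots denote $d/dt$, and $H=\dot a/a>0$. All background functions are smooth on a finite interval $[t_i,t_f]$. As in \cite{Romano} we work in the scale independent quasi-static limit of linear theory, that is, well inside the sound horizons and Compton wavelengths of the scalars. A theory is called stable if the kinetic and gradient terms of its tensor and scalar field perturbations are positive definite on the interval.

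\subsection{Horndeski theories}

For one field, linear perturbations are described by the effective Planck mass $M_*$, its running $\alpha_M=d\ln M_*^2/d\ln a$, the GW speed $v=(1+\alpha_T)^{1/2}$, the braiding $\alpha_B$ and the kineticity $\alpha_K$ \cite{GLPV,BS}. With the conventions of \cite{BS}, we define
\be
F=aM_*^2\,,\quad B=\frac{H\alpha_B}{2}\,,\quad \Theta=H-B\,,\quad \nu=H(\alpha_M-\alpha_T)\,,
\ee
\be
\beta=v^2B+\nu=\frac{\dot F}{F}-v^2\Theta\,. \label{beta}
\ee
The expression for the sound speed $c_s$ given in \cite{BS} then reads
\be
N\equiv\frac12H^2Dc_s^2=\Theta\beta-\dot\Theta-\frac{\rho_m}{2M_*^2}\,,\qquad D=\alpha_K+\frac32\alpha_B^2\,, \label{N}
\ee
and stability means that $M_*^2$, $v^2$, $D$ and $N$ are positive. In terms of $\varphi=\delta\phi/\dot\phi$, the quasi-static limit of the linear equations \cite{GLPV,BS} follows from the Lagrangian
\be
{\cal L}=F\left[v^2(\nabla\hat\Phi)^2-2\nabla\hat\Phi\cdot\nabla\hat\Psi-N(\nabla\varphi)^2\right]-a^3\rho_m\delta_m\Psi\,, \label{L1}
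\ee
where $\hat\Phi=\Phi+B\varphi$ and $\hat\Psi=\Psi+\beta\varphi$.

We will also use the reconstruction of \cite{KLT1}: for any $\rho_{m0}$ and any smooth functions $H$, $M_*$, $\alpha_T$, $\alpha_B$ and $\alpha_K$, there is a Horndeski action which reproduces them on a solution with $\phi=t$. If $M_*^2$, $v^2$ and $N$ are positive, choosing $\alpha_K$ so that $D=2N/H^2$ gives a stable theory with $c_s=1$.

\subsection{Theories with several scalar fields}

For several fields we set $\varphi^I=\delta\phi^I$. We show in Appendix \ref{app:multi} that Eq.(\ref{L1}) becomes
\be
{\cal L}=F\left[v^2(\nabla\hat\Phi)^2-2\nabla\hat\Phi\cdot\nabla\hat\Psi-N_{IJ}\nabla\varphi^I\cdot\nabla\varphi^J\right]-a^3\rho_m\delta_m\Psi\,, \label{Ln}
\ee
with $\hat\Phi=\Phi+B_I\varphi^I$ and $\hat\Psi=\Psi+\beta_I\varphi^I$. Here $F$ and $v$ are again those of the tensor modes, and $N_{IJ}$ is positive definite in a stable theory. We also show that the projections along the background velocity $e^I=\dot\phi^I$,
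\be
B=B_Ie^I\,,\qquad \beta=\beta_Ie^I\,,\qquad N=N_{IJ}e^Ie^J\,, \label{proj}
\ee
satisfy Eq.(\ref{beta}) and Eq.(\ref{N}).

\section{Gravitational wave observables}

The coupling $G_T=1/(8\pi M_*^2)$ of the tensor modes is related to the distance ratio $r_d=d_{\rm L}^{\rm GW}/d_{\rm L}^{\rm EM}$ by \cite{RomanoGW,Romano}
\be
G_T(z)=G_T(0)\,r_d^2(z)\,\frac{v(z)}{v(0)}\,. \label{GT}
\ee
Given the expansion history and the constant $G_T(0)$, GW observations therefore determine $F$ and $\nu$. Non-parametric reconstructions of the GW friction are now available \cite{Mancarella}.

Eq.(\ref{GT}) assumes that the Planck masses at the source and at the observer follow the cosmological one, which can fail in the presence of screening \cite{Dalang}. Our general results are stated in terms of $M_*$ and $v$, and this assumption is needed only to express them in terms of $r_d$.

\section{Large scale structure observables}

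The effective gravitational couplings are defined by
\be
\nabla^2\Psi=4\pi a^2\GP\rho_m\delta_m\,,\qquad \nabla^2\Phi=4\pi a^2\GF\rho_m\delta_m\,.
\ee
Their ratio is the slip. Surveys constrain $\mu=\GP/G_N$ through the growth of structure, and $\Sigma=(\GP+\GF)/2G_N$ through lensing. We combine them with the GW observables into
\be
X=\frac{\GP}{G_T}-v^2\,,\qquad Y=\frac{\GF}{G_T}-1\,,\qquad S=X-v^2Y=\frac{\GP-v^2\GF}{G_T}\,. \label{XYS}
\ee
Let $U$ solve $\nabla^2U=4\pi a^2G_T\rho_m\delta_m$. Varying Eq.(\ref{Ln}) with respect to $\hat\Psi$, $\hat\Phi$ and $\varphi^I$ gives $\hat\Phi=U$, $\hat\Psi=v^2U$ and $N_{IJ}\varphi^J=-\beta_IU$, so that
\be
X=\beta_I(N^{-1})^{IJ}\beta_J\,,\qquad Y=B_I(N^{-1})^{IJ}\beta_J\,. \label{XYn}
\ee
For one field these are the known expressions \cite{GLMV,PS}
\be
X=\frac{\beta^2}{N}\,,\qquad Y=\frac{B\beta}{N}\,, \label{XY1}
\ee
and $X\geq0$ is the pointwise bound recalled in the Introduction.

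The couplings used in \cite{Romano} are obtained from Eq.(\ref{XY1}) by dropping the terms $-\dot H\Theta/H-\rho_m/2M_*^2$ from $N$. These vanish in de Sitter space but not in general, and we keep them.

\section{Consistency relation for arbitrary braiding}

For a Horndeski theory, Eq.(\ref{beta}) and Eq.(\ref{XY1}) give $S=\nu\beta/N$, and hence
\be
SB=\nu Y\,,\qquad S\beta=\nu X\,,\qquad S^2N=\nu^2X\,. \label{inv}
\ee
We multiply Eq.(\ref{N}) by $S^2$, and use Eq.(\ref{inv}) and $S^2\dot B=S\,d(SB)/dt-SB\dot S$. The result is
\be
\left(\dot H+4\pi G_T\rho_m\right)S^2=S\,\frac{d(\nu Y)}{dt}-\nu Y\dot S+\nu X\left[HS-\nu(1+Y)\right]\,. \label{CR}
\ee
This CR contains only observables. Since we have not divided by $S$ or $\nu$, it holds at all times in every stable Horndeski theory. Where $S\neq0$ the braiding is itself measured, because
\be
\alpha_B=2(\alpha_M-\alpha_T)\,\frac{\GF-G_T}{\GP-v^2\GF}\,. \label{aB}
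\ee

Conversely, suppose that the observables satisfy Eq.(\ref{CR}), with $X>0$ and $\nu S\neq0$ throughout the interval. Define $B=\nu Y/S$. Then Eq.(\ref{beta}) gives $\beta=\nu X/S$, and Eq.(\ref{CR}) says that the function $N$ computed from Eq.(\ref{N}) equals $\nu^2X/S^2>0$. Eq.(\ref{XY1}) follows, so a stable Horndeski theory reproduces all the observables.

\subsection{No-braiding and no-slip theories}

For $\alpha_B=0$, Eq.(\ref{XY1}) gives $\GF=G_T$, which is the no-braiding CR of \cite{Romano}. For luminal theories without slip we have $S=0$, so at each time either $\beta=0$ or $\nu=0$. The first case gives the CR $\GP=G_T$ of \cite{Linder,Romano}. On an interval where $S=0$, Eq.(\ref{CR}) gives no further information, but the condition of Sec.~\ref{sec:main} still applies.

\subsection{Brans-Dicke theory}

As a check, in Brans-Dicke theory $M_*^2=\phi$, $v=1$, $\nu=\dot\phi/\phi$ and $X=-Y=1/(2\omega+3)$. Eq.(\ref{CR}) becomes
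\be
2\dot H+\frac{\rho_m}{\phi}=-\frac{\ddot\phi}{\phi}+H\frac{\dot\phi}{\phi}-\omega\frac{\dot\phi^2}{\phi^2}\,,
\ee
which is the Friedmann equation for $\dot H$ in that theory.

\section{General multi-probe consistency condition}
\label{sec:main}

We call test function any continuous, piecewise smooth $\chi(t)$ with $\chi(t_i)=\chi(t_f)=0$. The general consistency condition (GCC) is that, for every test function,
\be
\int_{t_i}^{t_f}\frac{dt}{aM_*^2v^2}\left[\frac{d}{dt}\left(aM_*^2\chi\right)\right]^2\;\geq\;\int_{t_i}^{t_f}dt\,a\left[\frac{\dot\chi^2}{8\pi\GP}+\frac{\rho_m}{2}\chi^2\right]\,. \label{main}
\ee
Given the expansion history, the left hand side is measured with GWs and the right hand side with LSS. Let $Q[\chi]$ be their difference, and let $W=a/(8\pi\GP)$. An integration by parts gives
\be
Q[\chi]=\int_{t_i}^{t_f}dt\left(P\dot\chi^2+V\chi^2\right),\quad P=\frac{F}{v^2}-W\,,\quad V=-F\frac{d}{dt}\left(\frac{\dot F}{Fv^2}\right)-\frac{a\rho_m}{2}\,. \label{Q}
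\ee
We say that the GCC holds strictly if $P>0$ on $[t_i,t_f]$ and $Q[\chi]>0$ for every nonzero test function. For smooth positive functions $H$, $M_*$, $v$, $\GP$ and a given $\rho_{m0}$, we prove the following statements.
\begin{itemize}
\item[(A)] \emph{Every stable theory of Sec.~\ref{sec:eft}, with any number of fields, satisfies the GCC.}
\item[(B)] \emph{The GCC holds if and only if $\GP$ is the limit, in the norm $\int|\cdot|\,dt$, of the couplings of stable Horndeski theories having exactly the given $H$, $\rho_m$, $M_*$ and $v$.}
\item[(C)] \emph{If the GCC holds strictly, then for any smooth $\GF$ there is a stable two-field theory having exactly the given $H$, $\rho_m$, $M_*$, $v$, $\GP$ and $\GF$.}
\end{itemize}
The coupling $\GP$ is measured through the growth equation
\be
\ddot\delta_m+2H\dot\delta_m=4\pi\GP\rho_m\delta_m\,. \label{growth}
\ee
By Gronwall's inequality, the convergence in (B) implies uniform convergence of $\delta_m$ and $\dot\delta_m$ for fixed initial data. Thus no test of Horndeski theories based on the expansion, the growth and GW propagation, at finite precision, can be stronger than the GCC.

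A narrow triangular test function shows that the GCC implies $P\geq0$. Since $P=WX/v^2$, this is the pointwise bound $X\geq0$. The additional information comes from test functions of finite width. In $\Lambda$CDM we have $P=V=0$, so Eq.(\ref{main}) is an equality for every $\chi$.

\subsection{Necessity}

From Eq.(\ref{beta}) we have
\begin{align}
\frac{d}{dt}(F\chi)&=F\left(\dot\chi+\beta\chi+v^2\Theta\chi\right)\,,\\
\frac{d}{dt}(F\Theta\chi^2)&=F\left[2\Theta\chi\dot\chi+\left(\Theta\beta+v^2\Theta^2+\dot\Theta\right)\chi^2\right]\,.
\end{align}
We square the first equation, divide by $Fv^2$ and subtract the second. Using Eq.(\ref{N}) we get the identity
\be
\frac{1}{Fv^2}\left[\frac{d(F\chi)}{dt}\right]^2-\frac{a\rho_m}{2}\chi^2=F\left[\frac{(\dot\chi+\beta\chi)^2}{v^2}+N\chi^2\right]+\frac{d}{dt}\left(F\Theta\chi^2\right)\,, \label{id}
\ee
which holds for several fields with the projections in Eq.(\ref{proj}).

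Since $N_{IJ}$ is positive definite, the Cauchy-Schwarz inequality and Eq.(\ref{XYn}) give $\beta^2=(\beta_Ie^I)^2\leq XN$. Applying the Cauchy-Schwarz inequality once more,
\be
|\dot\chi|\leq|\dot\chi+\beta\chi|+\sqrt{XN}\,|\chi|\leq\sqrt{v^2+X}\left[\frac{(\dot\chi+\beta\chi)^2}{v^2}+N\chi^2\right]^{1/2}\,.
\ee
Eq.(\ref{XYS}) gives $W=F/(v^2+X)$, so the first term on the right hand side of Eq.(\ref{id}) is at least $W\dot\chi^2$. The braiding now appears only in the total derivative, whose integral vanishes for a test function. This proves (A).

\subsection{Sufficiency}
\label{sec:suff}

Assume first that the GCC holds strictly, so that $X>0$. We begin with the classical argument of Jacobi \cite{GF}. Let $\chi_1$ solve
\be
\frac{d}{dt}(P\dot\chi)=V\chi \label{jacobi}
\ee
with $\chi_1(t_i)=0$ and $\dot\chi_1(t_i)=1$. If $\chi_1$ vanished at some time in $(t_i,t_f]$, continuing it by zero from there would give a nonzero test function with $Q=0$. Hence $\chi_1>0$ on $(t_i,t_f]$. Likewise the solution with $\chi_2(t_f)=0$ and $\dot\chi_2(t_f)=-1$ is positive on $[t_i,t_f)$. For any constant $c>0$ the solution $\chi_c=\chi_1+c\chi_2$ is then positive on the closed interval.

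Since $\chi_1$ and $\chi_2$ are independent, their derivatives have no common zero. The zero sets of $\dot\chi_c$ for different $c$ are therefore disjoint, and all but countably many have measure zero. We fix such a value of $c$. The function $y_0=-P\dot\chi_c/\chi_c$ is smooth, is nonzero almost everywhere, and solves the $\epsilon=0$ case of
\be
\dot y=\frac{y^2}{P}-V+\epsilon FH^2\,. \label{riccati}
\ee
By continuous dependence on parameters, for small $\epsilon>0$ the solution $y$ with $y(t_i)=y_0(t_i)$ exists on the whole interval, and tends uniformly to $y_0$ as $\epsilon\to0$.

We now choose the braiding so that $\beta=v^2y/F$, that is, $\Theta=\dot F/(Fv^2)-y/F$. Eq.(\ref{N}) becomes $FN=V+\dot y-v^2y^2/F$. Using Eq.(\ref{riccati}) and $1/P-v^2/F=v^4/(FX)$ we find
\be
N=\frac{\beta^2}{X}+\epsilon H^2>0\,.
\ee
There is thus a stable Horndeski theory with this braiding and the given $H$, $\rho_m$, $M_*$ and $v$. Its prediction for $X$ is
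\be
X_\epsilon=\frac{\beta^2}{N}=X\,\frac{\beta^2}{\beta^2+\epsilon H^2X}\,,\qquad 0\leq X_\epsilon<X\,. \label{Xeps}
\ee
As $\epsilon\to0$, $X_\epsilon\to X$ wherever $y_0\neq0$, and dominated convergence gives $\int|X_\epsilon-X|\,dt\to0$.

If the GCC holds but not strictly, we replace $\GP$ by $(1+\epsilon')\GP$ with $\epsilon'>0$. This adds $\epsilon'W/(1+\epsilon')$ to $P\geq0$ and makes the condition strict, so we can apply the construction and then let $\epsilon'\to0$. Conversely, the couplings of stable theories obey $\GP\geq v^2G_T$, so their convergence in the norm $\int|\cdot|\,dt$ implies that of $W$, and $Q[\chi]\geq0$ passes to the limit. This proves (B).

To prove (C) we add a second field, which supplies the missing part $X-X_\epsilon>0$ of the force and sets the slip. Its action is given in Appendix \ref{app:two}.

\subsection{Binned data}

Let $\delta_m>0$ be a solution of Eq.(\ref{growth}) with $u\equiv a^2\dot\delta_m>0$, such as the growing mode. The growth equation gives $W\dot u=\rho_{m0}\delta_m/2$, and hence $d(W\dot u)/dt=a\rho_mu/2$. It follows that
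\be
W\dot\chi^2+\frac{a\rho_m}{2}\chi^2=Wu^2\left[\frac{d}{dt}\left(\frac{\chi}{u}\right)\right]^2+\frac{d}{dt}\left(\frac{W\dot u\chi^2}{u}\right)\,.
\ee
We introduce two increasing time variables, defined up to additive constants by
\be
s=\int^t Fv^2dt\,,\qquad \tau=\int^t\frac{dt}{Wu^2}=-\frac{2}{\rho_{m0}}\left[\frac{1}{u\,\delta_m}+\int^t\frac{dt}{a^2\delta_m^2}\right]\,, \label{stau}
\ee
where the last equality is checked by differentiation. Then
\be
Q[\chi]=\int\left[\frac{d(F\chi)}{ds}\right]^2ds-\int\left[\frac{d(\chi/u)}{d\tau}\right]^2d\tau\,. \label{Qst}
\ee

Take any times $t_1<\dots<t_n$ in the interval and any numbers $x_j$ with $x_1=x_n=0$. Choose $\chi(t_j)=x_j$, with $F\chi$ linear in $s$ in each bin and zero outside the bins. The first integral in Eq.(\ref{Qst}) can be evaluated exactly, and the second is bounded below in each bin by the Cauchy-Schwarz inequality. We obtain
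\be
\sum_{j=1}^{n-1}\frac{(F_{j+1}x_{j+1}-F_jx_j)^2}{s_{j+1}-s_j}\;\geq\;\sum_{j=1}^{n-1}\frac{(x_{j+1}/u_{j+1}-x_j/u_j)^2}{\tau_{j+1}-\tau_j}\,. \label{bins}
\ee
This holds for bins of any width. As the bins are refined the sums converge to the integrals, so Eq.(\ref{bins}) for all binnings is equivalent to the GCC.

The normalization of $\delta_m$ cancels, so we can set $\delta_m=\sigma_8(z)$ and $u=a^2Hf\sigma_8(z)$, where $f=d\ln\delta_m/d\ln a$. The test then consists in checking that a tridiagonal matrix is positive semidefinite. Its entries involve the constant $G_T(0)\rho_{m0}$ and values and integrals of $H$, $\sigma_8$, $f\sigma_8$, $r_d$ and $v$, but none of their derivatives.

\section{Implications for the GW-EMW distance ratio and for dark energy}

In this section we set $v=1$ and, as in \cite{Romano}, $G_T(0)=G_N=1/(8\pi\MP^2)$. The pointwise bound is then $r_d^2\leq\mu$, while the GCC reads
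\be
\int_{t_i}^{t_f}dt\,a\left\{\left(\frac{1}{r_d^2}-\frac1\mu\right)\dot\chi^2-\left[\frac{1}{r_d^2}\frac{d^2}{dt^2}\ln\frac{a}{r_d^2}+4\pi G_N\rho_m\right]\chi^2\right\}\geq0\,. \label{lum}
\ee

\subsection{Upper bound on the distance ratio}

Let $\ell=\int^t a\,dt/\mu$. The pointwise bound gives $s_{j+1}-s_j\geq\MP^2(\ell_{j+1}-\ell_j)$. Inserting this in Eq.(\ref{bins}) with $n=3$ we get
\be
r_d^4(t_2)\leq\MP^2a_2^2u_2^2\,\frac{(\ell_2-\ell_1)^{-1}+(\ell_3-\ell_2)^{-1}}{(\tau_2-\tau_1)^{-1}+(\tau_3-\tau_2)^{-1}}\,. \label{ceiling}
\ee
The right hand side depends only on the expansion and on LSS, and no form has been assumed for $r_d$ or for the braiding. It tends to $\mu^2(t_2)$ as $t_1,t_3\to t_2$, so after optimizing over $t_1$ and $t_3$ it is never weaker than the pointwise bound.

To see that it can be stronger, consider a matter dominated background with $\rho_m=3\MP^2H^2$ and constant $\mu>1$. The growing mode is $\delta_m=a^p$ with $4p+1=\sqrt{1+24\mu}$. For $t_1\to0$ and $t_3\to\infty$, the differences $\ell_3-\ell_2$ and $\tau_2-\tau_1$ diverge, while
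\be
\ell_2-\ell_1\to\frac{2a_2}{5H_2\mu}\,,\qquad \tau_3-\tau_2\to\frac{2\mu}{\MP^2a_2H_2u_2^2(4p+1)}\,.
\ee
Eq.(\ref{ceiling}) gives $r_d^4\leq5\mu^2/\sqrt{1+24\mu}<\mu^2$.

\subsection{Constant distance ratio in the matter era}

GW analyses often assume a $\Lambda$CDM background and a distance ratio which tends to a constant at high redshift \cite{Belgacem}. Suppose then that $r_d$ and $\mu\geq1$ are constant during $L$ e-folds with $\rho_m=3\MP^2H^2$. Setting $\chi=a^{1/4}\psi$, Eq.(\ref{lum}) becomes
\be
\int d\ln a\left\{\left(\frac{1}{r_d^2}-\frac1\mu\right)\left[\left(\frac{d\psi}{d\ln a}\right)^2+\frac{\psi^2}{16}\right]-\frac32\left(1-\frac{1}{r_d^2}\right)\psi^2\right\}\geq0\,.
\ee
The lowest Dirichlet eigenvalue of $-d^2/d(\ln a)^2$ is $\pi^2/L^2$, so the GCC is equivalent to
\be
r_d^2-1\leq\frac{\mu-1}{1+\kappa\mu}\,,\qquad \kappa=\frac{24L^2}{L^2+16\pi^2}\,. \label{plateau}
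\ee
By statement (B) this bound is optimal. It improves the pointwise bound on $r_d^2-1$ by the factor $1+\kappa\mu$, which is at least $25$ in the limit of a long matter era. It also implies $r_d^2<1+1/\kappa$ however large $\mu$ is.

For example, $L=\ln100$ gives $\kappa\simeq2.84$ and $r_d<1.17$ for any $\mu$. For $\mu=1.2$ it gives $r_d<1.023$, whereas the pointwise bound allows $r_d\simeq1.095$.

\subsection{Lower bound on the distance ratio}

Whether LSS also bounds $r_d$ from below depends on the number of fields. For Horndeski theories, with $x=r_d^2$, the first relation in Eq.(\ref{inv}) is
\be
(x-2\Sigma+\mu)\,\frac{d\ln x}{d\ln a}=\alpha_B(\mu-\Sigma)\,. \label{xeq}
\ee
Suppose that $|\alpha_B|\leq\bar\alpha$ and $2\Sigma-\mu\geq b$ between redshifts $0$ and $z$, for a constant $0<b\leq1$. Wherever $x<b$, Eq.(\ref{xeq}) gives $(b-x)|dx/d\ln a|\leq b\bar\alpha|\mu-\Sigma|$. If $x(z)<b$, we integrate from the closest lower redshift at which $x=b$, which exists because $x(0)=1$. In all cases we obtain
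\be
r_d^2(z)\geq b-\left[2b\bar\alpha\int_0^z|\mu-\Sigma|\frac{dz'}{1+z'}\right]^{1/2}\,. \label{floor}
\ee
In particular, together with the pointwise bound, $\mu=\Sigma=1$ forces $r_d=1$ for any braiding.

With two fields the situation is different. Take the $\Lambda$CDM expansion up to the present time $t_0$, with $\mu=\Sigma=1+\epsilon$ and $r_d^2=e^{-q(t_0-t)}$, for any positive constants $\epsilon$ and $q$. In the braces of Eq.(\ref{lum}) the coefficient of $\dot\chi^2$ is positive, and that of $\chi^2$ is $4\pi G_N\rho_m(r_d^{-2}-1)\geq0$. The GCC holds strictly, so by (C) a stable theory has these observables. Its expansion is that of $\Lambda$CDM and its growth and lensing are arbitrarily close to it, while $r_d$ at any given $z>0$ is arbitrarily small. Standard sirens therefore test theories which LSS cannot exclude.

\subsection{Phantom dark energy}

Define the effective dark energy by $\dot H=-4\pi G_N(\rho_m+\rho_{D}+p_{D})$. Current data favor $\rho_D+p_D<0$ in the past \cite{DESI}, and braided models can achieve this stably with $r_d=1$ \cite{KGB,Naidoo}. For $r_d=1$, Eq.(\ref{lum}) gives a lower bound on the maximum $\mu_{\rm max}$ of $\mu$ over the interval,
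\be
1-\frac{1}{\mu_{\rm max}}\geq\lambda\equiv\sup_{\chi\neq0}\frac{-4\pi G_N\int a\,(\rho_D+p_D)\,\chi^2\,dt}{\int a\,\dot\chi^2\,dt}\,. \label{phantom}
\ee
The number $\lambda$ depends only on the background, and is positive whenever there is a phantom epoch. If $\lambda\geq1$ there is no stable theory in our class with $r_d=1$. If $0<\lambda<1$, gravity must be enhanced by a factor of at least $1/(1-\lambda)$ at some time, however many fields are used. This factor is optimal, since any larger constant $\mu$ satisfies the GCC strictly and is realized by (C). The model of \cite{PT}, which combines phantom crossing with weaker gravity, exchanges momentum with dark matter and so lies outside our assumptions.

\section{Conclusions}

We have characterized the histories of GW and LSS observables which stable second order scalar-tensor theories can produce, without parametrizing any property function. Observations violating Eq.(\ref{main}) would exclude the whole class, for any number of fields. Observations satisfying it strictly but violating Eq.(\ref{CR}) would exclude every Horndeski theory, while being reproduced by a stable theory with two fields. Observations satisfying Eq.(\ref{CR}), with $X>0$ and $\nu S\neq0$, are reproduced by a stable Horndeski theory with the braiding in Eq.(\ref{aB}).

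These statements concern linear perturbations in the scale independent quasi-static limit. They do not cover scales larger than the Compton wavelength, degenerate higher order theories, vector fields or direct couplings to dark matter. The theories we have constructed are free of ghost and gradient instabilities on the given interval, and we make no claim about their screening properties.

We have not analyzed observational data. Since $\Lambda$CDM saturates the GCC, arbitrarily small deviations from it can violate the condition, and it will be interesting to evaluate Eq.(\ref{bins}) on a joint reconstruction of the expansion, the growth and the GW distance.

\appendix

\section{Quadratic action for several scalar fields}
\label{app:multi}

Let $\bar\phi^I(t)$ be the background solution, and restrict the covariant action to configurations $\phi^I=\bar\phi^I(\phi)$, where $\phi$ is a single scalar field. The metric equation of the restricted action is the original one evaluated on these configurations. Its scalar equation is the contraction of the original scalar equations with $d\bar\phi^I/d\phi$. Both are of second order, so by Horndeski's theorem \cite{Horndeski} they are the equations of a Horndeski theory. They are solved by the original background metric with $\phi=t$.

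Setting $\phi=t+\varphi$ gives $\varphi^I=e^I\varphi$ at first order. The second order part of $\delta\phi^I$ multiplies the background equations and drops out of the quadratic action. Hence the full quadratic action, evaluated on $\varphi^I=e^I\varphi$, is that of this Horndeski theory. In particular the two theories have the same tensor action, and the same terms involving only $\Phi$ and $\Psi$.

By isotropy, and since the equations are of second order, spatial derivatives enter the equations for $\Phi$, $\Psi$ and $\varphi^I$ only through Laplacians without time derivatives. The gravitational part of the quasi-static Lagrangian is therefore a quadratic form in the gradients of these fields, whose metric block is $F[v^2(\nabla\Phi)^2-2\nabla\Phi\cdot\nabla\Psi]$. This block is nondegenerate, so there is a unique shift of $\Phi$ and $\Psi$ which removes the mixed terms. This gives Eq.(\ref{Ln}). Setting $\varphi^I=e^I\varphi$ and comparing with Eq.(\ref{L1}), uniqueness shows that the projections in Eq.(\ref{proj}) are the coefficients of the restricted theory. They thus satisfy Eq.(\ref{beta}) and Eq.(\ref{N}).

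It remains to identify $N_{IJ}$ with the gradient matrix of the propagating modes. By covariance, second derivatives of the metric enter the scalar equations only through the Riemann tensor. On an isotropic background they can then appear only in the combinations $\nabla^2\Phi$ and $\nabla^2\Psi+3a^2\ddot\Phi$. The term $-2FB_I\nabla\varphi^I\cdot\nabla\Psi$ is consequently accompanied by $-6a^2FB_I\dot\varphi^I\dot\Phi$, and the metric block contains $-3a^2F\dot\Phi^2$. Up to terms with fewer derivatives, the terms with two time derivatives can therefore be written as
\be
a^2F\left[K_{IJ}\dot\varphi^I\dot\varphi^J-3(\partial_t\hat\Phi)^2\right]\,,
\ee
for a symmetric matrix $K_{IJ}$, which equals $H^2D/2$ for the single field $\varphi$. At leading order in derivatives the $\varphi^I$ decouple from $\hat\Phi$ and $\hat\Psi$, and their squared sound speeds are the eigenvalues of $(K^{-1})^{IL}N_{LJ}$. Their stability is the condition that $K_{IJ}$ and $N_{IJ}$ be positive definite.

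\section{Two-field theories with prescribed couplings}
\label{app:two}

Assume that the GCC holds strictly. Start from the stable Horndeski theory of Sec.~\ref{sec:suff} at a fixed small $\epsilon$, with $\phi=t$ and predictions $X_\epsilon<X$ and $Y_\epsilon$. Add a field $\sigma$ with action
\be
\Delta S=\int d^4x\sqrt{-g}\left[\sigma\left(c_1R+c_2{\cal E}+c_3\right)+c_4\phi_\mu\sigma^\mu-c_5\sigma_\mu\sigma^\mu+c_6(\phi_\mu\sigma^\mu)^2\right]\,,
\ee
where indices on the scalars denote covariant derivatives, the $c_k$ are functions of $\phi$, and
\be
{\cal E}=(\Box\phi)^2-\phi_{\mu\nu}\phi^{\mu\nu}-R_{\mu\nu}\phi^\mu\phi^\nu\,.
\ee

The field equations are of second order. This needs checking only for the term containing ${\cal E}$, which is the Euler-Lagrange expression of the cubic Galileon action $S_3=-\frac12\int d^4x\sqrt{-g}\,\phi_\mu\phi^\mu\Box\phi$. For an independent scalar $\zeta$, the integral of $\sqrt{-g}\,\zeta{\cal E}$ is the derivative of $S_3[g,\phi+h\zeta]$ at $h=0$. Its field equations are ${\cal E}$ and the $h$ derivatives of the field equations of $S_3$, all of second order. The substitution $\zeta=c_2(\phi)\sigma$ contains no derivatives and preserves this property.

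For any choice of the other functions, we fix $c_3$ by imposing
\be
c_1R+c_2{\cal E}+c_3-\nabla_\mu(c_4\phi^\mu)=0
\ee
on the background. Then $\sigma=0$ solves its own equation. Since $\Delta S$ vanishes at $\sigma=0$ for all $g_{\mu\nu}$ and $\phi$, the other background equations and the tensor action are unchanged.

The terms with two spatial derivatives in $\delta R$ and $\delta{\cal E}$ are $2\nabla^2(2\Phi-\Psi)/a^2$ and $-\nabla^2(\Psi+4H\varphi)/a^2$. The quasi-static Lagrangian therefore changes by
\be
\Delta{\cal L}=a\,\nabla\sigma\cdot\nabla\left[-4c_1\Phi+(2c_1+c_2)\Psi+(4Hc_2+c_4)\varphi-c_5\sigma\right]\,.
\ee
By choosing $c_1$, $c_2$, $c_4$ and $c_5$ in turn, the four coefficients can be made arbitrary functions of time. We can thus obtain Eq.(\ref{Ln}) for the fields $(\varphi,\sigma)$ with
\be
N_{IJ}={\rm diag}(N,1)\,,\qquad \beta_I=\left(\beta,\sqrt{X-X_\epsilon}\right)\,,\qquad B_I=\left(B,\frac{Y-Y_\epsilon}{\sqrt{X-X_\epsilon}}\right)\,.
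\ee
These functions are smooth because $X-X_\epsilon>0$, and Eq.(\ref{XYn}) returns exactly the prescribed $X$ and $Y$.

The matrix $N_{IJ}$ is positive definite. At quadratic order $c_6$ contributes only $a^3c_6\dot\sigma^2$, and the $\varphi\varphi$ entry of $K_{IJ}$ is $H^2D/2>0$. A large enough constant $c_6$ therefore makes $K_{IJ}$ positive definite on the whole interval. The theory is stable, which proves (C).

\end{document}
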